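\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\title[A short proof of the bulk estimates]
{A short proof of the bulk estimates for ground states of relativistic
Schr\"odinger operators with a potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ascione and L\H{o}rinczi showed that the ground state of a massive or massless
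relativistic Schr\"odinger operator with a spherical well is comparable to an
exponential moment of the exit time inside the well, and to a Laplace transform
of the entrance time outside. We give a short proof with explicit constants.
Its main step keeps, in the Feynman--Kac formula at a fixed time, only the paths
that stay in the well and some of those that leave it and return. The argument
needs no estimate of the jump measure or of the killed heat kernel, and it
extends to wells of any shape. We then derive the explicit profiles of the
ground state. The outer profile is the jump kernel precisely when the binding
energy exceeds the mass.

\medskip
\noindent
2020 {\it MS Classification}: Primary 47D08, 60G51; Secondary 47G20
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper gives an elementary proof of the relation, found by Ascione and
L\H{o}rinczi \cite{AL}, between the ground state of a relativistic particle in a
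potential well and the times at which the underlying L\'evy process leaves and
enters the well. The operator in question is
\[
H=(-\Delta+m^{2/\alpha})^{\alpha/2}-m-v\one_{\cB_a}\quad\text{on }L^2(\R^d),
\]
where $d\ge1$, $0<\alpha<2$, $m\ge0$, $v>0$, and $\cB_a$ is the open ball of
radius $a>0$ about the origin. We assume throughout that
$\lambda_0=\inf\Spec H$ is an eigenvalue, and write $\varphi_0$ for its positive
normalized eigenfunction.

The decay at infinity of such eigenfunctions was studied by Carmona, Masters and
Simon \cite{CMS}, and for wide classes of L\'evy operators in \cite{KL,KSS}.
Information on the location of their extrema is given in \cite{BiL}. The main
theorem of \cite{AL}, Theorem 5.1 there, describes $\varphi_0$ at all distances.
With $\tau_a$ the first exit time from $\cB_a$, $T_a$ the first entrance time
into $\cB_a$, and $\ba=(a,0,\dots,0)$, it states that
\begin{equation}\label{eq:AL}
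\frac{\varphi_0(x)}{\varphi_0(\ba)}\asymp
\begin{cases}
\E^x[e^{(v-|\lambda_0|)\tau_a}] & \text{if } |x|\le a,\\[2pt]
\E^x[e^{-|\lambda_0|T_a}] & \text{if } |x|\ge a.
\end{cases}
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between two positive
constants, which may depend on $d,m,\alpha,a,v,\lambda_0$.

The proof in \cite{AL}, the only one we know of, applies optional stopping to
the Feynman--Kac martingale and then draws on three further inputs. The exit
position is controlled by the Ikeda--Watanabe formula and tail estimates of the
jump measure, derived separately for $m=0$ and $m>0$. The exponential moment of
$\tau_a$ is estimated through fluctuation theory, intrinsic ultracontractivity
and sharp Dirichlet heat kernel bounds. Radial monotonicity of $\varphi_0$ is
taken from \cite{AL2}, where it is proved by smoothing the potential, spectral
stability and a maximum principle for antisymmetric functions.

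We keep the stopping argument of \cite{AL} and replace each of these inputs by a
few lines. The main idea is that one need not know where the process lands when
it leaves the well. It suffices that, with probability bounded below, it is
outside at time $t$ and back inside at time $2t$. These paths contribute at least
a constant $\varepsilon>0$ to the Feynman--Kac formula, so that
\[
\varphi_0(x)\ge e^{2t(v-|\lambda_0|)}\,\E^x[\varphi_0(X_{2t});\,\tau_a>2t]
+\varepsilon,\qquad x\in\cB_a .
\]
Iterating this inequality bounds the exponential moment of $\tau_a$ by a
multiple of $\varphi_0$. The iteration is the Foster--Lyapunov drift argument
from the theory of Markov chains \cite[Ch.~15]{MT}, and the use of a positive
solution to bound such a moment is familiar from gauge theory \cite[Ch.~4]{CZ}.

The results are as follows.
\begin{enumerate}
\item \emph{Local estimates.} Theorem \ref{th:main} proves \eqref{eq:AL} for the
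full range of parameters. The constants are given by formulae in $v$, $|\cB_a|$
and three values of the free heat kernel. They recover the finer parameter
dependence recorded in \cite[Rem.~5.2]{AL}, and can be chosen polynomial in $v$
(Remark \ref{rem:const}).

\item \emph{Explicit profiles.} Corollary \ref{cor:profile} gives the profiles of
\cite[Cor.~5.1, Rem.~5.3]{AL}, with one correction. Comparability of $\varphi_0$
with the jump kernel outside the well is stated there without restriction, but
it holds if and only if $|\lambda_0|>m$. This threshold is known from
\cite{CMS,KSS}. It does not affect \eqref{eq:AL}.

\item \emph{General wells.} Symmetry and monotonicity serve only to evaluate the
constants. Without them the proof applies to every bounded open well
(Section \ref{sec:general}).
\end{enumerate}

Section 2 lists the standard facts we use. Section 3 contains the exit time
estimate and Section 4 two properties of the ground state. The proof of
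\eqref{eq:AL} is completed in Section \ref{sec:main}, and it does not depend on
anything after that point.

\section{Preliminaries}
\subsection{The relativistic operators and their processes}
Let $\Phi(z)=(z+m^{2/\alpha})^{\alpha/2}-m$ and $L=\Phi(-\Delta)$. Denote by
$\eta_t$ the probability density on $(0,\infty)$ with Laplace transform
$e^{-tz^{\alpha/2}}$. By subordination, $e^{-tL}$ has the kernel $p_t(|x-y|)$,
where
\begin{equation}\label{eq:sub}
p_t(r)=e^{mt}\int_0^\infty k_s(r)\eta_t(s)\,ds,\qquad
k_s(r)=(4\pi s)^{-d/2}\exp\Big(-\frac{r^2}{4s}-m^{2/\alpha}s\Big).
\end{equation}
Thus $p_t(r)$ is strictly positive and decreasing in $r$. Moreover,
$p_t(0)=(2\pi)^{-d}\int e^{-t\Phi(|\xi|^2)}d\xi$ is finite and tends to zero as
$t\to\infty$. The main theorem uses no other property of $p_t$.

Let $(X_t)_{t\ge0}$ be the right-continuous L\'evy process with this transition
density, with law $\bP^x$ and expectation $\E^x$ when started at $x$. Put
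\[
\tau_a=\inf\{t>0:X_t\notin\cB_a\},\qquad T_a=\inf\{t>0:X_t\in\cB_a\}.
\]

\subsection{The Feynman--Kac formula}
For $f\in L^2(\R^d)$ and $t>0$ we have
$e^{-tH}f(x)=\E^x[e^{v\int_0^t\one_{\cB_a}(X_s)ds}f(X_t)]$, and the right-hand
side is bounded and continuous in $x$; see \cite{CMS} or \cite[Sect.~4.6]{LHB}.
This semigroup is positivity improving, so $\lambda_0$ is a simple eigenvalue
\cite[Th.~XIII.44]{RS}, and $\varphi_0$ can be taken bounded, continuous and
strictly positive, with $\|\varphi_0\|_2=1$.

Since $H\le L$, we have $\lambda_0\le0$. Also
$\lambda_0\ge-v\int_{\cB_a}\varphi_0^2>-v$. We abbreviate
\[
\kappa=|\lambda_0|\ge0,\qquad \mu=v-\kappa>0,\qquad
W_t=\exp\Big(v\int_0^t\one_{\cB_a}(X_s)\,ds-\kappa t\Big).
\]
The case $\kappa=0$ is allowed, and $e^{-\kappa T_a}$ is always read as $0$ on
$\{T_a=\infty\}$. The eigenvalue equation becomes
\begin{equation}\label{eq:FK}
\varphi_0(x)=\E^x[W_t\varphi_0(X_t)],\qquad x\in\R^d,\ t\ge0,
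\end{equation}
and the weight satisfies
\begin{equation}\label{eq:W}
e^{-\kappa t}\le W_t\le e^{\mu t},\qquad
W_t=e^{\mu t}\ \text{ if } t\le\tau_a,\qquad
W_t=e^{-\kappa t}\ \text{ if } t\le T_a .
\end{equation}
By \eqref{eq:FK} and the Markov property, $W_t\varphi_0(X_t)$ is a
right-continuous martingale. Hence, for every stopping time $\sigma$ and every
$s>0$, optional stopping at $\sigma\wedge s$ gives
\begin{equation}\label{eq:stop}
\varphi_0(x)=\E^x[W_\sigma\varphi_0(X_\sigma);\,\sigma\le s]
+\E^x[W_s\varphi_0(X_s);\,\sigma>s].
\end{equation}

\section{An exit time estimate}
For $t>0$ define
\begin{equation}\label{eq:const}
c(t)=e^{-2vt}\,|\cB_a|^2\,p_t(3a)^2,\qquad
C(t)=e^{vt}\Big(1+\frac{p_t(0)}{p_t(2a)}\Big).
\end{equation}
These will be the constants of the main theorem. The choice $t=1$ is enough for
\eqref{eq:AL}.

\begin{lemma}\label{lem:exit}
Let $I=\inf_{\cB_a}\varphi_0>0$. For every $t>0$ and $x\in\cB_a$,
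\[
c(t)\,I\,\E^x[e^{\mu\tau_a}]\le\varphi_0(x).
\]
\end{lemma}
\begin{proof}
The annulus $\cB_{2a}\setminus\cB_a$ has volume at least $|\cB_a|$, and each of
its points is within $3a$ of each point of $\cB_a$. Therefore
\begin{equation}\label{eq:return}
\bP^x(X_t\notin\cB_a,\ X_{2t}\in\cB_a)\ge\theta:=|\cB_a|^2p_t(3a)^2,
\qquad x\in\cB_a .
\end{equation}
This event is disjoint from $\{\tau_a>2t\}$. Keeping only these two events in
\eqref{eq:FK} at time $2t$, and using \eqref{eq:W}, we get
\[
\varphi_0\ge Q\varphi_0+\varepsilon\ \text{ on }\cB_a,\quad\text{where}\quad
Qf(x)=e^{2\mu t}\,\E^x[f(X_{2t});\,\tau_a>2t],\quad
\varepsilon=e^{-2\kappa t}\theta I .
\]
The operator $Q$ preserves positivity, so iteration and the Markov property give
\[
\varphi_0(x)\ge\varepsilon\sum_{n\ge0}Q^n1(x)
=\varepsilon\,\E^x\Big[\sum_{n\ge0}e^{2\mu nt}\one_{\{2nt<\tau_a\}}\Big]
\ge\varepsilon e^{-2\mu t}\,\E^x[e^{\mu\tau_a}].
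\]
For the last step, note that the sum has finite expectation, so $\tau_a<\infty$
almost surely, and that its last non-zero term is at least $e^{\mu(\tau_a-2t)}$.
Finally, $\varepsilon e^{-2\mu t}=c(t)I$.
\end{proof}

\section{Two properties of the ground state}
\subsection{Radial monotonicity}
The following fact is due to \cite{AL2}. We prove it by passing an invariant
class of functions through the Trotter formula, a standard device used by
Brascamp and Lieb \cite{BrL} for log-concavity.

\begin{lemma}\label{lem:mon}
$\varphi_0(x)$ is a non-increasing function of $|x|$.
\end{lemma}
\begin{proof}
The non-negative, radial, non-increasing functions form a closed convex cone
$\cC$ in $L^2(\R^d)$. For $s>0$, multiplication by $e^{sv\one_{\cB_a}}$ clearly
preserves $\cC$. So does $e^{-sL}$. Indeed, its convolution kernel and every
element of $\cC$ are superpositions of indicators of centred balls, and the
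volume of the intersection of two balls does not increase as their centres move
apart (slice them by lines parallel to the motion). By the Trotter formula,
$e^{-tH}=\text{s-}\lim_n(e^{-tL/n}e^{tv\one_{\cB_a}/n})^n$ preserves $\cC$. As
$\lambda_0$ is simple, the spectral theorem gives
\[
\langle\varphi_0,\one_{\cB_a}\rangle\,\varphi_0
=\lim_{t\to\infty}e^{-t(H-\lambda_0)}\one_{\cB_a}\in\cC .
\]
The scalar product is positive and $\varphi_0$ is continuous, which proves the
claim.
\end{proof}

\subsection{Comparison of the centre and the edge of the well}
\begin{lemma}\label{lem:ratio}
For every $t>0$ we have $\varphi_0(0)\le C(t)\varphi_0(\ba)$.
\end{lemma}
\begin{proof}
Let $J=\int_{\cB_a}\varphi_0$. By Lemma \ref{lem:mon},
$\varphi_0\le\varphi_0(\ba)$ outside $\cB_a$. Thus \eqref{eq:FK} and
\eqref{eq:W} give
\[
\varphi_0(0)\le e^{\mu t}\big(p_t(0)J+\varphi_0(\ba)\big),\qquad
\varphi_0(\ba)\ge e^{-\kappa t}p_t(2a)J .
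\]
Eliminate $J$ and use $\mu\le\mu+\kappa=v$.
\end{proof}

\section{Local estimates}
\subsection{The ground state inside and outside the well}\label{sec:main}
\begin{theorem}\label{th:main}
Let $d\ge1$, $0<\alpha<2$, $m\ge0$ and $a,v>0$, and suppose that $H$ has a
ground state $\varphi_0$ with eigenvalue $\lambda_0$. For every $t>0$, with
$c(t)$ and $C(t)$ as in \eqref{eq:const},
\begin{alignat}{2}
c(t)\,\E^x[e^{(v-|\lambda_0|)\tau_a}]&\le\frac{\varphi_0(x)}{\varphi_0(\ba)}
\le\E^x[e^{(v-|\lambda_0|)\tau_a}] &\qquad&\text{if } |x|\le a,\label{eq:in}\\
\E^x[e^{-|\lambda_0|T_a}]&\le\frac{\varphi_0(x)}{\varphi_0(\ba)}
\le C(t)\,\E^x[e^{-|\lambda_0|T_a}] &&\text{if } |x|\ge a.\label{eq:out}
\end{alignat}
\end{theorem}
\begin{proof}
\emph{Step 1:} Let $|x|<a$. The lower bound is Lemma \ref{lem:exit}, because
$I=\varphi_0(\ba)$ by Lemma \ref{lem:mon}. In particular,
$\E^x[e^{\mu\tau_a}]<\infty$. Take $\sigma=\tau_a$ in \eqref{eq:stop}. The last
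term there is at most $\|\varphi_0\|_\infty\E^x[e^{\mu\tau_a};\,\tau_a>s]$, which
tends to zero as $s\to\infty$. Hence
\begin{equation}\label{eq:repin}
\varphi_0(x)=\E^x[e^{\mu\tau_a}\varphi_0(X_{\tau_a})].
\end{equation}
Since $|X_{\tau_a}|\ge a$, we have $\varphi_0(X_{\tau_a})\le\varphi_0(\ba)$, and
the upper bound follows.

\medskip\noindent
\emph{Step 2:} Let $|x|>a$ and take $\sigma=T_a$ in \eqref{eq:stop}. By
\eqref{eq:W} and the Cauchy--Schwarz inequality, the last term is at most
$\E^x[\varphi_0(X_s)]\le p_{2s}(0)^{1/2}$, which tends to zero. Hence
\begin{equation}\label{eq:repout}
\varphi_0(x)=\E^x[e^{-\kappa T_a}\varphi_0(X_{T_a});\,T_a<\infty].
\end{equation}
Since $|X_{T_a}|\le a$, Lemmas \ref{lem:mon} and \ref{lem:ratio} give
$\varphi_0(\ba)\le\varphi_0(X_{T_a})\le C(t)\varphi_0(\ba)$. This proves
\eqref{eq:out}.

\medskip\noindent
\emph{Step 3:} Let $|x|=a$. By isotropy, $\bP^x(X_s\in\cB_a)\to1/2$ as
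$s\downarrow0$, so $\tau_a=T_a=0$ almost surely by Blumenthal's zero-one law.
The claims reduce to $c(t)\le1\le C(t)$, which holds because $\theta\le1$ in
\eqref{eq:return}.
\end{proof}

\subsection{Explicit profiles}
To express the bounds by explicit functions of $x$ we need some more notation.
Let $\lambda_a>0$ be the principal Dirichlet eigenvalue of $L$ in $\cB_a$. The
killed semigroup $P^a_sh(x)=\E^x[h(X_s);\,\tau_a>s]$ has norm $e^{-\lambda_as}$
on $L^2(\cB_a)$, and $P^a_sf_a=e^{-\lambda_as}f_a$ for a continuous function
$f_a$ on $\cB_a$ with $0<f_a\le1$. The jump kernel of $L$ is
\[
j_{m,\alpha}(r)=\int_0^\infty k_s(r)n(s)\,ds,\qquad
n(s)=\frac{\alpha}{2\Gamma(1-\alpha/2)}\,s^{-1-\alpha/2}.
\]
We use three classical facts.
\begin{enumerate}
\item[(a)] $j_{0,\alpha}(r)$ is a constant multiple of $r^{-d-\alpha}$. For $m>0$
the integral is expressed by a Bessel function, and
$j_{m,\alpha}(r)\sim\mathrm{const}\cdot r^{-(d+\alpha+1)/2}e^{-m^{1/\alpha}r}$ as
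$r\to\infty$; see \cite{R}.
\item[(b)] $\eta_1$ is bounded, and $\eta_1(s)/n(s)\to1$ as $s\to\infty$
\cite[Sect.~XVII.6]{F}.
\item[(c)] For $m=0$, $\E^x[\tau_a]$ is a constant multiple of
$(a^2-|x|^2)^{\alpha/2}$ on $\cB_a$ \cite{G}.
\end{enumerate}

The first lemma is \cite[Th.~3.1]{AL}. Our proof uses the bump function barrier
familiar from non-local Hopf lemmas, and Ryznar's decomposition \cite{R} of the
stable process.

\begin{lemma}\label{lem:mgf}
Let $u_\lambda(x)=\E^x[e^{\lambda\tau_a}]$ for $x\in\cB_a$. If
$\lambda\ge\lambda_a$, then $u_\lambda\equiv\infty$. If $0<\lambda<\lambda_a$,
then
\[
u_\lambda(x)-1\asymp\frac{\lambda}{\lambda_a-\lambda}
\Big(\frac{a-|x|}{a}\Big)^{\alpha/2},
\]
with constants depending only on $d,m,\alpha,a$.
\end{lemma}
\begin{proof}
For $s\ge1$, the Cauchy--Schwarz inequality gives
$P^a_1P^a_{s-1}1\le(p_2(0)|\cB_a|)^{1/2}e^{-\lambda_a(s-1)}$. Since also
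$f_a\le1$, there is $C^{(1)}\ge1$ such that
\begin{equation}\label{eq:surv}
f_a(x)e^{-\lambda_as}\le\bP^x(\tau_a>s)\le C^{(1)}e^{-\lambda_as},\qquad s\ge0 .
\end{equation}
Insert this into
$u_\lambda(x)=1+\lambda\int_0^\infty e^{\lambda s}\bP^x(\tau_a>s)\,ds$. We obtain
the first claim, and $f_a\le(1-\lambda/\lambda_a)u_\lambda\le C^{(1)}$ for
$0<\lambda<\lambda_a$. Write $Gh(x)=\E^x[\int_0^{\tau_a}h(X_s)\,ds]$. The identity
$e^{\lambda\tau_a}-1=\lambda\int_0^{\tau_a}e^{\lambda(\tau_a-s)}ds$ and the
Markov property give $u_\lambda-1=\lambda Gu_\lambda$. Therefore
\[
\frac{\lambda\lambda_a}{\lambda_a-\lambda}\,Gf_a\le u_\lambda-1
\le C^{(1)}\frac{\lambda\lambda_a}{\lambda_a-\lambda}\,G1 .
\]

To compare the two sides, fix $0\le\chi\in C_c^\infty(\cB_a)$ with $\int\chi=1$.
On $\cB_a\setminus\supp\chi$ we have
$L\chi(x)=-\int\chi(y)j_{m,\alpha}(|x-y|)\,dy\le-j_{m,\alpha}(2a)$. On
$\supp\chi$, the function $L\chi$ is bounded and $f_a$ is bounded away from zero.
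Hence $L\chi+j_{m,\alpha}(2a)\le C^{(2)}f_a$ on $\cB_a$. By Dynkin's formula
$GL\chi=\chi\ge0$, so $j_{m,\alpha}(2a)\,G1\le C^{(2)}Gf_a$.

It remains to show that $G1(x)=\E^x[\tau_a]\asymp(a-|x|)^{\alpha/2}$. For $m=0$
this is (c). For $m>0$, the function $j_{0,\alpha}-j_{m,\alpha}$ is non-negative,
and its integral over $\R^d$ is $\int_0^\infty(1-e^{-m^{2/\alpha}s})n(s)\,ds=m$.
So adding to $X$ an independent compound Poisson process of rate $m$ produces the
stable process. Let $\zeta$ be the time of the first added jump, and $\tau_a'$
the exit time of the sum. Then $\tau_a'\wedge\zeta=\tau_a\wedge\zeta$ and
$\bP^x(\tau_a\ge\zeta)=m\E^x[\tau_a\wedge\zeta]$. For both $\sigma=\tau_a$ and
$\sigma=\tau'_a$, the strong Markov property at $\zeta$ yields
\[
\E^x[\tau_a\wedge\zeta]\le\E^x[\sigma]\le
\Big(1+m\sup_{y\in\cB_a}\E^y[\sigma]\Big)\E^x[\tau_a\wedge\zeta].
\]
The suprema are finite by \eqref{eq:surv} and (c). Thus
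$\E^x[\tau_a]\asymp\E^x[\tau_a']$, and (c) completes the proof.
\end{proof}

The second lemma concerns the resolvent kernel
$g_\lambda(r)=\int_0^\infty e^{-\lambda t}p_t(r)\,dt$. Two-sided bounds of this
kind for much more general L\'evy operators are proved in \cite{KSS}.

\begin{lemma}\label{lem:res}
If $\lambda>m$, then $g_\lambda(r)/j_{m,\alpha}(r)\to(\lambda-m)^{-2}$ as
$r\to\infty$.
\end{lemma}
\begin{proof}
By (b), $\rho=\eta_1/n$ is bounded and tends to $1$ at infinity. Scaling gives
$\eta_t(s)=t\,n(s)\rho(t^{-2/\alpha}s)$, so \eqref{eq:sub} reads
\begin{equation}\label{eq:pj}
\frac{p_t(r)}{j_{m,\alpha}(r)}
=te^{mt}\int_0^\infty\rho(t^{-2/\alpha}s)\,\pi_r(ds),\qquad
\pi_r(ds)=\frac{k_s(r)n(s)}{j_{m,\alpha}(r)}\,ds .
\end{equation}
Each $\pi_r$ is a probability measure. For $S>0$ and $r\ge1$ we have
\[
\pi_r((0,S])\le e^{-(r^2-1)/(4S)}\,\frac{j_{m,\alpha}(1)}{j_{m,\alpha}(r)},
\]
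which tends to zero as $r\to\infty$ by (a). Hence the ratio in \eqref{eq:pj}
tends to $te^{mt}$, and it is at most $\|\rho\|_\infty te^{mt}$. Multiply by
$e^{-\lambda t}$, integrate over $t$ and use dominated convergence.
\end{proof}

\begin{corollary}\label{cor:profile}
In the setting of Theorem \ref{th:main} the following hold.
\begin{enumerate}
\item We have $v-|\lambda_0|<\lambda_a$. There is $K\ge1$, depending only on
$d,m,\alpha,a$, such that for $|x|\le a$
\[
\frac{e^{-2|\lambda_0|}}{K}\,\psi(x)\le\frac{\varphi_0(x)}{\varphi_0(\ba)}
\le K\psi(x),\qquad
\psi(x)=1+\frac{v-|\lambda_0|}{\lambda_a-v+|\lambda_0|}
\Big(\frac{a-|x|}{a}\Big)^{\alpha/2}.
\]
\item If $|\lambda_0|>m$, then
$\varphi_0(x)\asymp\varphi_0(\ba)j_{m,\alpha}(|x|)$ for $|x|\ge a$, with
constants depending on $d,m,\alpha,a,v,\lambda_0$.
\item If $|\lambda_0|\le m$, then $\varphi_0(x)/j_{m,\alpha}(|x|)\to\infty$ as
$|x|\to\infty$.
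\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{lem:exit}, $u_\mu$ is finite, so $\mu<\lambda_a$ by Lemma
\ref{lem:mgf}. Part (1) now follows from Lemma \ref{lem:mgf} and \eqref{eq:in}
with $t=1$, since $e^{-2v}\ge e^{-2\lambda_a}e^{-2\kappa}$.

Next let $\lambda>m$ and $\lambda\ge\kappa$. From
$(L+\lambda)\varphi_0=v\one_{\cB_a}\varphi_0+(\lambda-\kappa)\varphi_0$ we get
\begin{equation}\label{eq:res}
\varphi_0(x)\ge v\int_{\cB_a}g_\lambda(|x-y|)\varphi_0(y)\,dy
\ge v|\cB_a|\,\varphi_0(\ba)\,g_\lambda(|x|+a).
\end{equation}
This holds at every $x$, because $\varphi_0$ and the integral are continuous. By
Lemma \ref{lem:res} and (a),
\begin{equation}\label{eq:lim}
\lim_{r\to\infty}\frac{g_\lambda(r\pm a)}{j_{m,\alpha}(r)}
=\frac{e^{\mp m^{1/\alpha}a}}{(\lambda-m)^2}.
\end{equation}
If $\kappa\le m$, we can take $\lambda$ arbitrarily close to $m$, and (3)
follows. If $\kappa>m$, take $\lambda=\kappa$. The first inequality in
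\eqref{eq:res} is then an equality, so Lemmas \ref{lem:mon} and \ref{lem:ratio}
give
\[
v|\cB_a|\,g_\kappa(|x|+a)\le\frac{\varphi_0(x)}{\varphi_0(\ba)}
\le\min\big\{1,\ C(1)\,v|\cB_a|\,g_\kappa(|x|-a)\big\},\qquad |x|\ge a .
\]
Together with \eqref{eq:lim} this proves (2) for $|x|\ge R$, with $R$ large. For
$a\le|x|\le R$, both bounds and $j_{m,\alpha}(|x|)$ lie between positive
constants.
\end{proof}

\begin{remark}\label{rem:const}
\hfill
\begin{enumerate}
\item Since $v<\lambda_a+|\lambda_0|$, the choice $t=1$ in \eqref{eq:in} gives a
lower constant of the form $K^{-1}e^{-2|\lambda_0|}$, with $K$ independent of $v$
and $\lambda_0$. This is the dependence obtained in \cite[Rem.~5.2]{AL}. For deep
wells $t=1/v$ is better. Indeed, \eqref{eq:pj} shows that
$p_t(r)/t\to j_{m,\alpha}(r)$ as $t\downarrow0$, and
$\Phi(|\xi|^2)\ge|\xi|^\alpha-m$ shows that $p_t(0)=O(t^{-d/\alpha})$. Hence
$1/c(1/v)=O(v^2)$ and $C(1/v)=O(v^{1+d/\alpha})$ as $v\to\infty$.
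\item Case (3) of the corollary does occur. For $d=1$ and $m>0$ the process is
recurrent, so a ground state exists for every $v>0$ \cite{CMS}. If $v\le m$, then
$|\lambda_0|<m$.
\end{enumerate}
\end{remark}

\subsection{Extension to wells of arbitrary shape}\label{sec:general}
Replace $\cB_a$ by a non-empty bounded open set $\cK$, with exit time $\tau_\cK$
and entrance time $T_\cK$, and suppose that a ground state exists. Since $p_1$ is
positive and decreasing,
\[
\theta_\cK=\inf_{x\in\cK}\bP^x(X_1\notin\cK,\ X_2\in\cK)>0 .
\]
With this in place of \eqref{eq:return}, the proofs of Lemma \ref{lem:exit} and
of \eqref{eq:repin}--\eqref{eq:repout} apply unchanged, as they do not use
Section 4. Writing $I=\inf_\cK\varphi_0>0$, we obtain
\begin{alignat*}{2}
e^{-2v}\theta_\cK I\,\E^x[e^{\mu\tau_\cK}]&\le\varphi_0(x)
\le\|\varphi_0\|_\infty\,\E^x[e^{\mu\tau_\cK}] &\qquad&\text{if } x\in\cK,\\
I\,\E^x[e^{-\kappa T_\cK}]&\le\varphi_0(x)
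\le\|\varphi_0\|_\infty\,\E^x[e^{-\kappa T_\cK}]
&&\text{if } x\notin\overline{\cK}.
\end{alignat*}
In particular, if one does not ask for formulae for the constants, Lemma
\ref{lem:exit} is the only lemma needed to prove \eqref{eq:AL}.

\end{document}
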